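\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[A converse to the decomposition theorem]{A converse to the decomposition theorem for pro-$p$ extensions of centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Snopce and Zalesskii proved that a pro-$p$ limit group of weight $n$ splits over procyclic subgroups into abelian groups and pro-$p$ limit groups of smaller weight. We determine how far this decomposition characterizes such groups up to finite index. For every $n$ it becomes necessary and sufficient once it is supplemented by a homomorphism to a group of lower weight. For $n=1$ we prove that the homomorphism always exists on an open subgroup. In particular, every acylindrical finite graph of finitely generated free pro-$p$ groups with procyclic edge groups virtually embeds in a single extension of a centralizer of a free pro-$p$ group. For $n\geq 2$ we show that the homomorphism cannot be dispensed with, even if all abelian subgroups are procyclic.\\
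\indent We also prove that for odd $p$ every non-solvable Demushkin group is a pro-$p$ limit group.
\end{abstract}

\maketitle

\section{Introduction}

Bass-Serre theory decomposes a limit group over cyclic subgroups into simpler limit groups. To go in the opposite direction one needs more than a graph of limit groups: one also needs a homomorphism to a limit group that is injective on the vertex groups (see, for example, \cite{CG}). Finding it amounts to solving a system of equations. Wise \cite{W2} showed that certain graphs of free groups with cyclic edge groups become limit groups after passing to a subgroup of finite index. This paper studies the corresponding problem for pro-$p$ groups.

The pro-$p$ analogues of limit groups were introduced by Kochloukova and Zalesskii \cite{KZ}. Let $\G_0$ be the class of free pro-$p$ groups of finite rank. Let $\G_n$ consist of the groups $K\amalg_C(C\times B)$, where $K\in\G_{n-1}$, the subgroup $C\leq K$ is procyclic and self-centralized, and $B$ is free abelian pro-$p$ of finite rank. The finitely generated subgroups of groups in $\G_n$ are said to have \emph{weight} at most $n$, and as $n$ varies they form the class $\LL$.

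The main theorem of Snopce and Zalesskii \cite[Theorem B]{SZ} says that a group of weight $n\geq1$ is the fundamental group of a finite graph of pro-$p$ groups with procyclic edge groups, whose non-abelian vertex groups have weight at most $n-1$. Chatzidakis and Zalesskii \cite{CZ} later extended the underlying theorem on pro-$p$ trees and bounded the size of the graph. These results give necessary conditions. As far as we know, only special splittings had been shown to produce groups in $\LL$, such as doubles of free pro-$p$ groups and the Demushkin groups obtained from them \cite{KZ,SoZ}.

By a \emph{splitting} of a pro-$p$ group we mean an expression of it as the fundamental group of a proper finite graph of finitely generated pro-$p$ groups, with edge groups trivial or isomorphic to $\Z_p$. A family of non-trivial subgroups $C_1,\dots,C_k$ is \emph{malnormal} if $C_i\cap gC_jg^{-1}\neq1$ forces $i=j$ and $g\in C_i$.

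\begin{definition}
A splitting is \emph{admissible} if its vertices are divided into \emph{principal} and \emph{abelian} ones so that:
\begin{itemize}
\item[(i)] each edge with non-trivial group joins a principal vertex to an abelian one;
\item[(ii)] at a principal vertex $v$, the non-trivial edge groups form a malnormal family in $G_v$;
\item[(iii)] at an abelian vertex $x$, the group $G_x$ is free abelian, and the non-trivial edge groups all equal one direct factor $C_x$ of $G_x$.
\end{itemize}
\end{definition}

Our first result turns the decomposition theorem into a characterization, up to finite index, for every weight.

\begin{thmA}
Let $n\geq1$. The following are equivalent for a pro-$p$ group $G$.
\begin{itemize}
\item[(1)] Some open subgroup of $G$ lies in $\LL$ and has weight at most $n$.
\item[(2)] Some open subgroup $U$ of $G$ has an admissible splitting and a homomorphism $\rho\colon U\to K\in\G_{n-1}$ that is injective on the principal vertex groups and maps all edge groups into conjugates of one self-centralized procyclic subgroup of $K$.
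\end{itemize}
\end{thmA}

One would like to remove $\rho$ from this statement and keep only the decomposition. Our main theorem says that for $n=1$ this is possible.

\begin{thmB}
A pro-$p$ group has an open subgroup of weight at most $1$ if and only if it has an open subgroup with an admissible splitting whose principal vertex groups are free pro-$p$.

Moreover, suppose that $G$ has a splitting in which each vertex group is either free pro-$p$, or abelian with the incident edge groups generating a procyclic group. Then the following are equivalent.
\begin{itemize}
\item[(1)] Some open subgroup of $G$ lies in $\LL$.
\item[(2)] Some open subgroup of $G$ has weight at most $1$.
\item[(3)] Every non-trivial subgroup of an edge group has virtually abelian normalizer in $G$.
\end{itemize}
In particular, $(2)$ holds for every finitely generated pro-$p$ group acting acylindrically on a pro-$p$ tree with procyclic edge stabilizers and free vertex stabilizers.
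\end{thmB}

For instance, let $F_1,F_2$ be free pro-$p$ groups of finite rank, let $a\in F_1$ be any element that is not a $p$-th power, and let $1\neq b\in F_2$. Then $F_1\amalg_{a=b}F_2$ is virtually in $\LL$. The passage to an open subgroup is unavoidable: the pro-$2$ group $\langle a,b,c\mid a^2b^2c^2\rangle$ is of this form and is not in $\LL$ \cite[Theorem 1.4]{SoZ}.

For every $n\geq2$, on the other hand, the decomposition alone is not sufficient.

\begin{thmC}
For every prime $p$ there is a pro-$p$ group that has an admissible splitting with principal vertex groups of weight $1$, has only procyclic abelian subgroups, and has no open subgroup in $\LL$.
\end{thmC}

Thus the converse of the decomposition theorem holds up to finite index exactly for $n=1$. Theorem B rests on the following property of free pro-$p$ groups.

\begin{thmD}
Let $A$ be a non-abelian free pro-$p$ group of finite rank, and let $\langle c_1\rangle,\dots,\langle c_k\rangle$ be a malnormal family in $A$. There are an open subgroup $B$ of $A$, a power $q$ of $p$ and an embedding $\varphi$ of $B$ in a free pro-$p$ group of rank $3$ with the following property. All the elements $gc_i^qg^{-1}$, where $g\in A$ and $1\leq i\leq k$, lie in $B$, and their images under $\varphi$ are conjugate to one another.
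\end{thmD}

The question of which non-solvable Demushkin groups lie in $\LL$ is raised in \cite{SZ}. Souza and Zalesskii \cite{SoZ} treated the cases where $d(G)$ is divisible by $4$, or $p=2$ and $d(G)$ is even. They also asked whether the pro-$p$ completion of every orientable surface group lies in $\LL$ \cite[Question 1.2]{SoZ}. The proof of Theorem A answers the second question, and the first for odd $p$.

\begin{corE}
Every non-solvable Demushkin group with invariant $q\neq2$ lies in $\LL$. This includes all non-solvable Demushkin groups when $p$ is odd.
\end{corE}

The twisting used for Theorem A goes back to Baumslag's doubles \cite{B}; see \cite{CG}, and \cite{KZ} for pro-$p$ doubles. Normal forms are not available here, and we replace them by a Frattini argument. For Theorem D we first pass to an open subgroup in which the quadratic parts of the relevant elements have very large rank. We then solve the conjugacy equations by successive approximation, a method familiar from the classification of Demushkin groups \cite{La}, while keeping the solution injective.

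\medskip

\noindent\textit{Organization.} Section 2 contains the proof of Theorem A. Section 3 constructs the open subgroups needed for Theorem D, and Section 4 proves Theorems D and B. Theorem C is proved in Section 5 and Corollary E in Section 6.

\medskip

\noindent\textit{Notation.} Subgroups and ideals are closed, homomorphisms are continuous, and generation is topological. We write $H_1(G)=G/\Phi(G)$ and $d(G)=\dim H_1(G)$, and $\gamma_n(G)$ is the lower central series. A subgroup is \emph{elliptic} in a pro-$p$ tree if it fixes a vertex. An action is \emph{acylindrical} if the fixed subtrees of non-trivial elements have bounded diameter. Our references for pro-$p$ trees and free pro-$p$ products are \cite{R,RZ1,RZ2}.

\section{A characterization of the pro-$p$ groups that are virtually in $\LL$}

This section is devoted to Theorem A. We shall use three known results.

\begin{itemize}
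\item[(F1)] A pro-$p$ group acting on a pro-$p$ tree with finite quotient $\Delta$ is the fundamental group of the graph of stabilizers over $\Delta$ defined by a connected transversal \cite[Theorem 6.6.1]{R}.
\item[(F2)] A finitely generated pro-$p$ group acting acylindrically on a pro-$p$ tree $T$ with procyclic edge stabilizers is the fundamental group of a finite graph of finitely generated pro-$p$ groups. The vertex and edge groups are stabilizers of vertices and edges of $T$, and every vertex stabilizer is conjugate into a vertex group \cite[Theorem A]{SZ}.
\item[(F3)] Groups in $\LL$ are torsion-free, and in them the normalizer of a non-trivial procyclic subgroup is abelian \cite[Lemma 3.1 and Theorem 5.1]{KZ}.
\end{itemize}

By (F3), two self-centralized procyclic subgroups of a group in $\LL$ that meet non-trivially are equal, and each is its own normalizer. So pairwise non-conjugate subgroups of this kind form a malnormal family. In particular, the defining splitting of a group in $\G_n$ is admissible.

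In the standard tree of a splitting, condition (ii) says that distinct edges at a principal vertex have trivially intersecting stabilizers. Condition (iii) can likewise be read in the tree. By (F1), an admissible splitting therefore induces an admissible splitting of every open subgroup.

\begin{lem}\label{star}
Let $T$ be the standard tree of an admissible splitting. If a non-trivial subgroup $D$ fixes an edge, then $T^D$ consists of edges at a single abelian vertex, together with their endpoints. Every non-procyclic abelian subgroup is elliptic.
\end{lem}

\begin{proof}
The fixed set $T^D$ is a subtree with compact edge set, so each of its vertices lies on one of its edges. A principal vertex lies on exactly one. Sending each edge and its two endpoints to its abelian endpoint thus defines a continuous morphism from $T^D$ to a graph without edges. By connectedness it is constant.

A non-procyclic abelian subgroup is not free, so it does not act freely and contains an elliptic element $g\neq1$. It preserves $T^g$, which is a vertex or has a unique abelian vertex.
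\end{proof}

\begin{lem}\label{normalform}
Let $G$ have a splitting with vertices of two kinds. At a vertex of the first kind, each non-trivial edge group lies in a malnormal procyclic subgroup of the vertex group. At a vertex of the second kind, the vertex group is abelian and the edge groups generate a procyclic group. Suppose that non-trivial subgroups of edge groups have virtually abelian normalizers.

Then some open subgroup of $G$ has an admissible splitting. Its principal vertex groups are conjugate into vertex groups of the first kind, and its non-trivial edge groups are conjugate into the malnormal subgroups above.
\end{lem}

\begin{proof}
At each vertex $v$ of the first kind, choose representatives $M$ for the conjugacy classes of the malnormal procyclic subgroups that occur. They form a malnormal family. After conjugating the boundary maps, each non-trivial edge group at $v$ lies in some $M$. Join $v$ to a new vertex with group $M$ by an edge with group $M$, and reattach the corresponding edges there. The new vertices are of the second kind, and $G$ is unchanged.

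Consider the subgraph formed by the vertices of the second kind and the edges between them that have non-trivial groups. Collapse each component $\Gamma_x$ to a vertex $x$, whose group $Z_x$ is the fundamental group over $\Gamma_x$.

Let $U$ be a sufficiently small open normal subgroup of $G$. At each vertex of $\Gamma_x$, all non-trivial edge groups have the same intersection with $U$. Following a maximal subtree of $\Gamma_x$, we see that these intersections are one subgroup $D_x$ of $Z_x$. It is centralized by the vertex groups and normalized by the stable letters. Hence $Z_x$ is virtually abelian; if there are no such edge groups, it is abelian already.

Shrink $U$ so that each $U\cap Z_x$ is free abelian. Shrink it once more so that it meets the maximal procyclic subgroup of this free abelian group containing $D_x$ inside $D_x$. The induced splitting of $U$ is then admissible.
\end{proof}

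\begin{pro}\label{twist}
Let $K\in\G_m$, and let $C_1,\dots,C_l$ be a malnormal family of procyclic subgroups of $K$. Let $G$ have an admissible splitting with at least one edge and with all edge groups non-trivial. Suppose that $\rho\colon G\to K$ is injective on the principal vertex groups, and that the image of each edge group has the form $\rho(G)\cap gC_ig^{-1}$.

Then $G$ embeds in the group $K^*\in\G_{m+l}$ obtained by amalgamating $C_i\times B$ to $K$ along $C_i$ for each $i$, where $B$ is free abelian of sufficiently large finite rank.
\end{pro}

\begin{proof}
After the first amalgamation, a non-trivial subgroup of $C_i$ with $i>1$ fixes only the vertex $K$ of the standard tree, by Lemma \ref{star}. So the remaining family is still malnormal, and by induction $K^*\in\G_{m+l}$.

Let $\Gamma$ be the graph of the splitting. Fix a maximal subtree and a principal vertex $v_0$. For an edge $e$ joining a principal vertex $v$ to an abelian vertex $x$, write the edge group as $G_e=t_eC_xt_e^{-1}\leq G_v$, with $t_e=1$ on the subtree. Choose $g_x\in K$ and $i(x)$ with $\rho(C_x)=\rho(G)\cap g_xC_{i(x)}g_x^{-1}$. Malnormality gives $\rho(G_x)=\rho(C_x)$, so $G_x=C_x\times B_x$, where $B_x=G_x\cap\ker\rho$. Put
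\[
B=\prod_xB_x\times\prod_{e\in E(\Gamma)}\langle s_e\rangle,\qquad \langle s_e\rangle\cong\Z_p .
\]
In the formulas below, $B_x$ and $s_e$ are taken in the copy of $B$ attached to $C_{i(x)}$.

Set $f_e=\rho(t_e)g_xs_e$. Define elements $k_y\in K^*$, for $y\in V(\Gamma)$, by $k_{v_0}=1$ and $k_x=k_vf_e$ along the subtree. The assignments
\[
\psi(a)=k_v\rho(a)k_v^{-1},\qquad
\psi(cb)=k_xg_x^{-1}\rho(c)g_x\,b\,k_x^{-1},\qquad
\psi(t_e)=k_vf_ek_x^{-1},
\]
for $a\in G_v$, $c\in C_x$ and $b\in B_x$, respect the relations. They define a homomorphism $\psi\colon G\to K^*$ that is injective on all vertex groups. Its composite with the retraction $K^*\to K$ killing the copies of $B$ is $\rho$. Let $H=\psi(G)$.

In the standard tree of $K^*$ consider the vertices $\tilde v=k_vK$ and $\tilde x=k_x(C_{i(x)}\times B)$, and the edges $\tilde e=k_v\rho(t_e)g_xC_{i(x)}$. The edge $\tilde e$ joins $\tilde v$ to $\psi(t_e)\tilde x$. These edges span a finite connected graph, which meets its translate by the image of each defining generator of $G$. The union of its $H$-translates is therefore a subtree. The quotient $\Delta$ of this subtree by $H$ is an image of $\Gamma$, and (F1) applies. It suffices to show that $\Gamma\to\Delta$ is bijective and that the stabilizers in $H$ are the images of the groups over $\Gamma$.

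The retraction embeds $H_{\tilde e}$ in the intersection of $\rho(G)$ with the conjugate of $C_{i(x)}$ containing $\rho(G_e)$. Hence $H_{\tilde e}=\psi(G_e)$.

Let $\sigma\colon K^*\to B$ kill $K$ and be the identity on each copy of $B$. Let $\partial\colon B\to\Z_p^{V(\Gamma)}$ kill each $B_x$ and send $s_e$ to $x-v$. Then $\partial\sigma$ kills $H$ and $K$ and sends $k_v$ to $v-v_0$. So distinct principal vertices remain distinct in $\Delta$.

Suppose that $H_{\tilde v}\neq\psi(G_v)$. Choose a non-zero homomorphism $\theta\colon H_{\tilde v}\to\F_p$ killing $\psi(G_v)$. Every edge of the subtree at $\tilde v$ is an $H_{\tilde v}$-translate of some $\tilde e$ with $e$ incident to $v$, so $\theta$ kills its stabilizer. Thus $\theta$ extends to $H$ by zero on the other vertex groups of $\Delta$. Now $\theta\psi$ kills all vertex groups of $G$. Define $\theta'\colon B\to\F_p$ by $\theta'(B_x)=0$ and $\theta'(s_e)=\theta\psi(t_e)$. Then $\theta'\sigma$ and $\theta$ agree on generators of $H$. This is impossible, since $\sigma$ kills $H_{\tilde v}$. Hence $H_{\tilde v}=\psi(G_v)$.

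The edge groups at $v$ are pairwise non-conjugate in $G_v$, so $\Gamma\to\Delta$ is bijective on edges. The free pro-$p$ group $\pi_1(\Delta)$ is generated by the images of the $t_e$, so its rank is at most that of $\pi_1(\Gamma)$. Consequently no vertices are identified, and $\Delta=\Gamma$, with stable letters $\psi(t_e)$.

Finally, a homomorphism $H_{\tilde x}\to\F_p$ killing $\psi(G_x)$ extends to $H$ by zero on the other vertex groups and on the stable letters. The extension kills $\psi(G)=H$. Hence $H_{\tilde x}=\psi(G_x)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (1). We may suppose that $G$ is a finitely generated subgroup of $K\amalg_C(C\times B)\in\G_n$. By Lemma \ref{star}, (F2) applies to its action on the standard tree. The same lemma shows that a non-trivial edge group contained in the stabilizer of a vertex fixes an edge at that vertex. Together with (F3), this verifies the hypotheses of Lemma \ref{normalform}. The vertex groups of the first kind lie in conjugates of $K$, and the malnormal subgroups lie in conjugates of $C$. We obtain (2), with $\rho$ the restriction of the retraction onto $K$.

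Assume (2), and let $C$ be the procyclic subgroup that occurs there. Each non-trivial edge group maps onto an open subgroup of a conjugate of $C$. Choose an open normal subgroup $K_1$ of $K$ that meets each of these finitely many conjugates inside the corresponding image, and put $U_1=\rho^{-1}(K_1)$. Each non-trivial edge group of $U_1$ then has image of the form $K_1\cap gCg^{-1}$.

Deleting the edges with trivial group expresses $U_1$ as a free pro-$p$ product of finitely many groups. Each factor is $\Z_p$, a vertex group, or a group to which Proposition \ref{twist} applies with $l=1$. So all factors embed in $K^*=K\amalg_C(C\times B)$ for $B$ large. By the Kurosh theorem, $K^*\amalg\Z_p$ contains the free product of any finite number of copies of $K^*$, and hence contains $U_1$. Finally $K^*\amalg\Z_p\in\G_n$, as one sees by adding a generator to the free group at the bottom of the construction.
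\end{proof}

\section{Elevations in free pro-$p$ groups}

Here we construct the open subgroup in Theorem D. Let $A$ and $c_1,\dots,c_k$ be as in that theorem.

An \emph{elevation} to an open subgroup $B$ is an element $gc_i^qg^{-1}$, where $g\in A$ and $q$ is the least power of $p$ for which this element lies in $B$. We call $q$ its \emph{degree}. Elevations are considered up to conjugacy in $B$, so those of $c_i$ are indexed by $B\backslash A/\langle c_i\rangle$. They generate a malnormal family in $B$, and the construction can be iterated.

\begin{lem}\label{pairwise}
For every sufficiently small open normal subgroup $B$ of $A$, the classes of the elevations in $H_1(B)$ are non-zero and pairwise linearly independent.
\end{lem}

\begin{proof}
By the pro-$p$ version of M.~Hall's theorem \cite{Lu}, every finitely generated subgroup of $A$ is a free factor of an open subgroup. By the Kurosh theorem, if some elements belong to a basis of an open subgroup $W$, then their elevations from $W$ to an open subgroup $B\leq W$ are linearly independent in $H_1(B)$.

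Choose an open subgroup $W_i$ having $c_i$ in a basis. If $i\neq j$, or if $i=j$ and $g\notin W_i$, then $c_i$ and $gc_jg^{-1}$ do not commute. They freely generate a free group, and so belong to a basis of an open subgroup $W$. The same $W$ serves for all elements of the open set $Wg$. By compactness, finitely many subgroups $W$ suffice.

Let $B$ be open, normal and contained in all the $W$ and $W_i$. Given two distinct elevations, conjugate in $A$ so that they are powers of $c_i$ and $gc_jg^{-1}$. Their independence follows using $W_i$ if $i=j$ and $g\in W_i$, and using one of the $W$ otherwise.
\end{proof}

The next lemma is in the spirit of Wise's omnipotence of free groups \cite{W1}.

\begin{lem}\label{character}
There are an open subgroup $B$ of $A$ and a homomorphism $\chi\colon B\to\Z_p$ such that the elevations to $B$ all have the same degree, are pairwise linearly independent in $H_1(B)$, and are mapped to units by $\chi$.
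\end{lem}

\begin{proof}
Let $A_1$ be given by Lemma \ref{pairwise}, with elevations $a_1,\dots,a_l$ of degrees $q_1,\dots,q_l$. For each $j$ there is a homomorphism $A_1\to\Z_p$ that kills $a_j$ and no other $a_i$. Reducing modulo a large power of $p$ gives characters $\theta_j\colon A_1\to\langle\zeta\rangle$, where $\zeta$ is a root of unity of $p$-power order, such that $\theta_j(a_i)=1$ exactly when $i=j$.

Since $a_j$ belongs to a basis, there is a crossed homomorphism $\delta_j\colon A_1\to\Z_p[\zeta]$, for the action $\theta_j$, with $\delta_j(a_j)=1$. It restricts to a homomorphism on $A_2=\bigcap_j\ker\theta_j$. If $h\in A_1$ and $a_i^m\in A_2$, summing a geometric series gives
\[
\delta_j(ha_i^mh^{-1})=\begin{cases}m\,\theta_j(h)&\text{if }i=j,\\ 0&\text{if }i\neq j.\end{cases}
\]
Let $\ell\colon\Z_p[\zeta]\to\Z_p$ be a linear lift of the residue map to $\F_p$. It sends all powers of $\zeta$ to units. Put $\chi_0=\sum_jq_j\,\ell\circ\delta_j\colon A_2\to\Z_p$. Whenever $q$ is a power of $p$ and $gc_i^qg^{-1}\in A_2$, the value of $\chi_0$ on this element lies in $q\Z_p^\times$.

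Apply Lemma \ref{pairwise} to $A_2$, and let $A_3$ be a sufficiently small open normal subgroup of $A_2$. Take a power $q$ of $p$ exceeding the degrees of all elevations from $A$ to $A_3$. Then $B=A_3\cap\chi_0^{-1}(q\Z_p)$ and $\chi=\chi_0/q$ have the required properties.
\end{proof}

Let $B$ be free pro-$p$ of finite rank, and let $\fm$ be the augmentation ideal of $\F_p[[B]]$. For $\xi\in\fm^2$, let $\rk\xi$ be the rank of its class in $\fm^2/\fm^3=H_1(B)\otimes H_1(B)$. For $\xi\notin\fm^2$, put $\rk\xi=\infty$.

\begin{definition}
A finite family $(b_e)$ in $B$ is \emph{$R$-generic} if $d(B)\geq R$ and $\rk\sum_e\lambda_e(b_e-1)\geq R$ for every non-zero vector $(\lambda_e)$ over $\F_p$.
\end{definition}

\begin{pro}\label{generic}
There is an integer $k'$ with the following property. For every $R$, some open subgroup of $A$ has exactly $k'$ elevations, all of the same degree, with representatives forming an $R$-generic family.
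\end{pro}

\begin{proof}
By Lemma \ref{character} we may assume that the $c_i$ are pairwise independent in $H_1(A)$, and that some $\chi\colon A\to\Z_p$ sends each of them to a unit. Let $d=d(A)$, and fix a power $q>2k^2$ of $p$. Put $B_0=A^q[A,A]$ and $Q=A/B_0$. Each $c_i$ has $q^{d-1}$ elevations to $B_0$, all of degree $q$. Denote the whole family by $(b_e)_{e\in E}$.

\smallskip
\emph{Claim. The space of linear relations among the $b_e$ in $H_1(B_0)$ has dimension less than $q^{d-1}/2$.}

A relation is a tuple of elements $r_i\in\F_p[Q/\langle c_i\rangle]$. Let $\partial c_i\in\F_p[Q]^d$ be the vector of Fox derivatives of $c_i$. It has an invertible entry, since $c_i\notin\Phi(A)$. Differentiating the relation gives
\[
\sum_ir_i(c_i-1)^{q-1}\partial c_i=0 .
\]
Multiplication by $f_i=\prod_{j\neq i}(c_j-1)$ kills all terms but the $i$-th. Therefore $f_ir_i=0$ in $\F_p[Q/\langle c_i\rangle]$. For $j\neq i$, the element $c_j$ has order $q$ in $Q/\langle c_i\rangle$, so multiplication by $c_j-1$ has kernel of dimension $q^{d-2}$. The relations thus have dimension at most $k(k-1)q^{d-2}$, which proves the claim.

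\smallskip
Put $\chi_0=\chi/q\colon B_0\to\Z_p$ and $B_n=\chi_0^{-1}(p^n\Z_p)$. The subgroup $B_n$ is normal in $A$, and its elevations are the elements $b_e^{p^n}$, $e\in E$. For $\lambda\in\F_p^E$ let
\[
\xi_{\lambda,n}=\sum_e\lambda_e(b_e^{p^n}-1)\in\F_p[[B_n]] .
\]
Pass to a subsequence along which, for each $\lambda$, the rank of $\xi_{\lambda,n}$ is bounded or tends to infinity. The vectors $\lambda$ of bounded rank form a subspace $W$. It suffices to prove that $W=0$, for then $k'=|E|$ works.

Conjugation by $A$ permutes the $b_e^{p^n}$ up to conjugacy in $B_n$, by a permutation of $E$ independent of $n$. Replacing an element $b$ by a conjugate changes $b-1$ by a term of rank at most $2$. So $W$ is $A$-invariant. If $W\neq0$, it contains a non-zero $A$-fixed vector $\lambda$, since $A$ is pro-$p$.

The support $E'$ of $\lambda$ has at least $q^{d-1}$ elements. By the claim, the vectors $(\alpha(b_e))_{e\in E'}$, with $\alpha\in\operatorname{Hom}(B_0,\F_p)$, form a subspace of dimension greater than $|E'|/2$. A non-degenerate bilinear form cannot vanish on such a subspace. Hence there are $\alpha,\beta\in\operatorname{Hom}(B_0,\F_p)$ with
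\[
\kappa=\sum_e\lambda_e\,\chi_0(b_e)^{-1}\alpha(b_e)\beta(b_e)\neq0\quad\text{in }\F_p .
\]

Let $m=p^n$, and work over the ring $\F_p[S]/(S^m)\otimes\F_p[T]/(T^m)$. Define a representation of $B_0$ by sending each element $y$ of a basis to
\[
\begin{pmatrix}(1+S)^{\chi_0(y)}&\alpha(y)&0\\0&1&\beta(y)\\0&0&(1+T)^{\chi_0(y)}\end{pmatrix}.
\]
For $g\in B_0$, the $(1,2)$ entry $a(g)$ is a polynomial in $S$ with constant term $\alpha(g)$. The $(2,3)$ entry $b(g)$ is a polynomial in $T$ with constant term $\beta(g)$. Let $c(g)$ be the $(1,3)$ entry, and let $u,0,v$ be the diagonal entries of $g-1$. The $(1,3)$ entry of $g^m-1=(g-1)^m$ is
\[
c(g)\sum_{i+j=m-1}u^iv^j+a(g)b(g)\sum_{i+j=m-2}u^iv^j .
\]
Since $\chi_0(b_e)^{m-2}=\chi_0(b_e)^{-1}$ in $\F_p$, the $(1,3)$ entry of $\xi_{\lambda,n}$ is
\[
\kappa\sum_{i+j=m-2}S^iT^j+(\text{terms of higher total degree}).
\]
The coefficients of $S^iT^j$ with $i,j\leq m-2$ form an invertible anti-triangular matrix, so this tensor has rank at least $m-1$.

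The subgroup $B_n$ acts by unitriangular matrices. So on the square of its augmentation ideal, the $(1,3)$ entry is obtained by applying $a\otimes b$ to the class in $H_1(B_n)\otimes H_1(B_n)$. It follows that $\rk\xi_{\lambda,n}\geq p^n-1$, contradicting $\lambda\in W$.
\end{proof}

\section{The embedding theorem for graphs of free pro-$p$ groups}

In this section Theorems D and B are deduced from Proposition \ref{generic}.

\subsection{Successive approximation}

Let $F$ be a finitely generated pro-$p$ group with an open normal subgroup $F'$. Put $\Lambda=\Z_p[[F]]$, and let $\fa$ be the kernel of $\Lambda\to\Z_p[F/F']$. As a right ideal, $\fa$ is generated by the elements $g-1$, where $g$ runs through a finite generating set of $F'$. We write $\epsilon_e$ for the standard basis vectors of $\Lambda^k$.

Consider $k$ equations $r_e=1$, where the $r_e$ are pro-$p$ words in $d$ unknowns with constants in $F$. For a point $f\in F^d$, let $J(f)$ be the $k\times d$ matrix over $\Lambda$ of Fox derivatives at $f$. If $M$ is normal in $F$ and $m_1,\dots,m_d\in M$, then in the $\Lambda$-module $M/[M,M]$ we have
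\begin{equation}\label{fox}
r_e(m_1f_1,\dots,m_df_d)\,r_e(f)^{-1}=\sum_jJ(f)_{ej}\cdot m_j .
\end{equation}
Call $f$ \emph{regular} if $J(f)\Lambda^d\supseteq\fa^{\oplus k}$. Changing $f$ by elements of $[F',F']$ does not change $J(f)$ modulo $\fa^2$. By Nakayama's lemma, such a change preserves regularity.

\begin{lem}\label{newton}
Let $f$ be regular, and let $M\leq[F',F']$ be normal in $F$. If all $r_e(f)$ lie in $[M,F']$, then the equations have a regular solution congruent to $f$ modulo $M$.
\end{lem}

\begin{proof}
Put $M_0=M$ and $M_{i+1}=[M_i,F']$. Suppose that all $r_e(f)$ lie in $M_{i+1}$. Their classes in $M_i/[M_i,M_i]$ are sums of terms $(g-1)m$. By regularity and \eqref{fox}, we can change $f$ by elements of $M_i$ so that all $r_e(f)$ lie in $[M_i,M_i]$. The three subgroups lemma gives
\[
[M_i,M_i]\leq[M_i,[F',F']]\leq M_{i+2}.
\]
The new point is regular, so we can repeat the step. The process converges because $\bigcap_iM_i=1$.
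\end{proof}

We write $I(H)$ for the augmentation ideal of $\Z_p[[H]]$.

\begin{lem}\label{epi}
Let $B$ be free pro-$p$ with basis $y_1,\dots,y_d$, and let $(b_e)$ be a $6ks$-generic family of $k$ elements. For every $s$-generated pro-$p$ group $H$ there is an epimorphism $\pi\colon B\to H$ that kills all $b_e$, and whose matrix $J=(\pi(\partial b_e/\partial y_j))$ satisfies $J\,\Z_p[[H]]^d\supseteq I(H)^{\oplus k}$.
\end{lem}

\begin{proof}
The conclusion passes to quotients of $H$, so let $H$ be free on $h_1,\dots,h_s$. Write the Magnus expansions, with $Y_j=y_j-1$, as
\[
b_e=1+\sum_jl_e(j)Y_j+\sum_{i,j}q_e(i,j)Y_iY_j+\cdots .
\]
We regard $l_e$ as a linear form and $q_e$ as a bilinear form on $\Z_p^d$. For $\lambda\in\F_p^k$ let $l_\lambda$ and $q_\lambda$ be the corresponding linear combinations modulo $p$, and let $W=\{\lambda\mid l_\lambda=0\}$. For $0\neq\lambda\in W$, the form $q_\lambda$ has rank at least $6ks$. Let $L=\bigcap_e\ker l_e$, with reduction $\bar L\leq\F_p^d$.

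We choose $\alpha_1,\dots,\alpha_s\in L$ successively so that:
\begin{itemize}
\item[(a)] $q_e(\alpha_j,\alpha_i)=0$ for all $e$ and all $j<i$;
\item[(b)] modulo $p$, the vector $\alpha_i$ is not in the span of the preceding ones;
\item[(c)] for $0\neq\lambda\in W$, the form $q_\lambda(\alpha_i,\cdot)$ on $\bar L$ is not in the span of the forms $q_\mu(\alpha_j,\cdot)$ with $j<i$ and $\mu\in W$.
\end{itemize}
The vectors of $L$ satisfying (a) form a direct summand of $\Z_p^d$ of corank at most $ks$. In its reduction, the vectors violating (c) for a given $\lambda$ form a subspace of codimension at least $6ks-2ks-k>k$. Those violating (b) also form a subspace of codimension greater than $k$. There are at most $p^k$ of these subspaces, so they do not cover, and $\alpha_i$ exists.

Define $\pi_0(y_j)=h_s^{\alpha_s(j)}\cdots h_1^{\alpha_1(j)}$. By (b), $\pi_0$ is onto. Each $\pi_0(b_e)$ lies in $[H,H]$, because $\alpha_i\in L$. For $j<i$, the coefficient of $(h_j-1)(h_i-1)$ in its Magnus expansion is $q_e(\alpha_j,\alpha_i)=0$. Thus $\pi_0(b_e)\in\gamma_3(H)$.

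Apply the Fox matrix at $\pi_0$ to a column $\beta+\sum_i\beta_i(h_i-1)$, where $\beta\in L$ and $\beta_i\in\Z_p^d$. The $e$-th entry of the result is
\[
\sum_i\bigl(q_e(\alpha_i,\beta)+l_e(\beta_i)\bigr)(h_i-1)\pmod{I(H)^2}.
\]
Suppose that $(\lambda_1,\dots,\lambda_s)\in(\F_p^k)^s$ annihilates all these coefficient vectors modulo $p$. Then every $\lambda_i$ lies in $W$, and $\sum_iq_{\lambda_i}(\alpha_i,\cdot)=0$ on $\bar L$. By (c), all $\lambda_i$ vanish. So by Nakayama's lemma $\pi_0$ is a regular point for the equations $b_e=1$, with $F=F'=H$. Lemma \ref{newton}, with $M=[H,H]$, gives $\pi$.
\end{proof}

\subsection{Injective solutions}

\begin{pro}\label{embed}
For every $k$ there is $R$ with the following property. If $b_0,\dots,b_{k-1}$ is an $R$-generic family in a free pro-$p$ group $B$, then there is an embedding $\varphi$ of $B$ in the free pro-$p$ group $F$ on $\tau,x,u$ such that $\tau^e\varphi(b_e)\tau^{-e}$ does not depend on $e$.
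\end{pro}

\begin{proof}
Fix a power $r>k$ of $p$. Let $F'$ be the kernel of the map $F\to\Z/r$ that sends $\tau$ to $1$ and kills $x$ and $u$. It has the basis
\[
z=\tau^r,\qquad x_j=\tau^jx\tau^{-j},\qquad u_j=\tau^ju\tau^{-j}\qquad(0\leq j<r).
\]
Define
\[
H_j=\langle\, z,\ x_jzx_j^{-1},\ x_i\ (i\neq j),\ u_0,\dots,u_{r-1}\,\rangle .
\]
Then $\tau H_j\tau^{-1}=H_{j+1}$, with indices modulo $r$. Take $R=6k(2r+1)$, and let $\pi\colon B\to H_0$ and $J$ be given by Lemma \ref{epi}.

Let $\Lambda$ and $\fa$ be as above, and put $\Lambda'=\Z_p[[F']]$. Let $N$ be the normal closure of $u$ in $F$, and put $\Omega=\F_p[[F/N]]$ and $\Omega'=\F_p[[F'/N]]$. A bar denotes the image in $F/N$ or in $\Omega$. Both $\Omega$ and $\Omega'$ are rings of non-commutative power series, and $\Omega=\bigoplus_{j<r}\Omega'\tau^j$. We identify $H_1(N)$ with $\Omega$ so that $u$ corresponds to $1$.

\smallskip
\emph{Step 1. A regular solution.} Consider the equations $\tau^eb_e\tau^{-e}y_0^{-1}=1$ in the unknowns $y_1,\dots,y_d,y_0$. The point $f=(\pi(y_1),\dots,\pi(y_d),1)$ is a solution. The Fox matrix at $f$ is the map
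\begin{equation}\label{linear}
\Lambda^d\oplus\Lambda\to\Lambda^k,\qquad(\delta,\gamma)\mapsto\bigl(\tau^e(J\delta)_e-\gamma\bigr)_e .
\end{equation}
Its image contains the diagonal, and it contains $\tau^eI(H_0)\Lambda\epsilon_e=I(H_e)\Lambda\epsilon_e$. So it contains $(g-1)\epsilon_e$ for each basis element $g\neq x_e$ of $F'$. It also contains $(x_e-1)\epsilon_e$, because $x_e\in H_{e'}$ for all $e'\neq e$ and we may subtract from a diagonal vector. Hence $f$ is regular.

\smallskip
\emph{Step 2. The kernel of \eqref{linear} contains a pair $(\delta,\gamma)$ such that the $d$ entries of $\bar\delta$ are left linearly independent over $\Omega'$.}

The right ideal $\fb=\bigcap_jI(H_j)\Lambda'$ is invariant under conjugation by $\tau$. It contains $h(z-1)$ whenever $h$ is $1$ or one of the listed generators of $H_0$. Indeed, for each $j$ either $h\in H_j$, or $h=x_j$ and $h(z-1)=(x_jzx_j^{-1}-1)x_j$.

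Let $X$ be the set of $\xi\in\Z_p[[H_0]]^d$ such that the entries of $J\xi$ are $\Z_p$-linear combinations of these elements $h$. The set $X$ contains a preimage of each $(h-1)\epsilon_e$. Subtracting right multiples of these preimages from any vector leaves a vector whose image has entries in $\Z_p$, and which therefore lies in $X$. So $X$ generates $\Z_p[[H_0]]^d$ as a right module, and so does a finite subset $X_0$.

Let $\xi\in X_0$. The entries $\beta_e$ of $J\xi(z-1)$ lie in $\fb$. Since $J\Lambda'^d\supseteq\fb^{\oplus k}$, we can write $\xi(z-1)=\sum_e\xi_e$ with $\xi_e\in\Lambda'^d$ and $J\xi_e=\beta_e\epsilon_e$. Fix $e$. For each $e'\neq e$, choose $\eta_{e'}\in\Lambda'^d$ with $J\eta_{e'}=\tau^{e-e'}\beta_e\tau^{e'-e}\epsilon_{e'}$. Then
\[
\Bigl(\xi_e+\sum_{e'\neq e}\eta_{e'}\tau^{e-e'},\ \tau^e\beta_e\Bigr)
\]
lies in the kernel of \eqref{linear}. In the decomposition $\Lambda=\bigoplus_j\Lambda'\tau^j$, the $\Lambda'$-component of its first member is $\xi_e$.

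List the pairs so obtained, for all $\xi$ and $e$, as $(\delta_i,\gamma_i)$, and put
\[
(\delta,\gamma)=\sum_i(\delta_i,\gamma_i)(\tau-1)(x-1)^i .
\]
Suppose that a row $a\in\Omega'^d$ satisfies $a\bar\delta=0$. The monomials $(\tau-1)(x-1)^i$ are left independent over $\Omega$, so $a\bar\delta_i=0$ for all $i$. Taking $\Omega'$-components gives $a\bar\xi_e=0$, and hence $a\bar\xi(z-1)=0$, for every $\xi\in X_0$. As $\Omega'$ is a domain and $X_0$ generates, $a=0$.

\smallskip
\emph{Step 3. A perturbed solution.} Left independence of $d$ elements of $\Omega'$ is an open condition. Indeed, the leading forms of the left ideal they generate span a homogeneous left ideal of the free algebra, and such an ideal is a free module. Lifting a homogeneous basis gives a basis of the original ideal, which must have $d$ elements. So an invertible matrix carries the given elements to elements with independent leading forms, and it does the same for all nearby elements.

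The left $\Omega'$-module $\Omega$ is free of finite rank and embeds in $\Omega'$. We can therefore fix $n\geq3$ such that the entries $\bar\delta(j)$ remain independent after adding arbitrary elements of $\bar\fa^{\,n-1}$.

Let $g=(x_0-1)^n\cdots(x_{r-1}-1)^n\in\Omega'$. An iterated commutator of $u$ with the $x_j$ gives an element $w\in N\cap\gamma_n(F')$ whose class in $H_1(N)$ is $g$. Let $M$ be the normal closure of $w$ in $F$, and let $M'=[M,F',\dots,F']$, with $n-1$ copies of $F'$.

Multiply the coordinates of $f$ on the left by elements of $M$ whose classes in $M/[M,M]$ are $\delta(j)\cdot w$ and $\gamma\cdot w$. The new point is regular. By \eqref{fox} it satisfies the equations modulo
\[
[M,M]\leq[M,\gamma_n(F')]\leq[M',F'] .
\]
Lemma \ref{newton} corrects it, by elements of $M'$, to a solution. We obtain a homomorphism $\varphi\colon B\to F$ for which $\tau^e\varphi(b_e)\tau^{-e}$ is independent of $e$. The image of $M'$ in $H_1(N)$ is $\bar\fa^{\,n-1}g$. Hence $\varphi(y_j)=m_j\pi(y_j)$, where $m_j\in N$ has class $\omega_jg$, and $\omega_1,\dots,\omega_d\in\Omega$ are left independent over $\Omega'$.

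\smallskip
\emph{Step 4. Injectivity.} The group $\bar H_j$ is generated by $z$, $[x_j,z]$ and the $x_i$ with $i\neq j$. In the variables $Z=z-1$ and $X_i=x_i-1$ of $\Omega'$, these have leading forms $Z$, $X_jZ-ZX_j$ and $X_i$. These forms freely generate a subalgebra. So the leading form of a non-zero element of $\F_p[[\bar H_j]]$ is a polynomial in them, and none of its monomials contains $X_j^3$. Thus $\F_p[[\bar H_j]]\cap\Omega'g=0$ for all $j$, and consequently
\begin{equation}\label{disjoint}
\Bigl(\bigoplus_j\F_p[[\bar H_0]]\tau^j\Bigr)\cap\Omega g=\bigoplus_j\tau^j\bigl(\F_p[[\bar H_{-j}]]\cap\Omega'g\bigr)=0 .
\end{equation}

Let $N_B=\varphi^{-1}(N)=\pi^{-1}(N)$, so that $B/N_B\cong\bar H_0$. For $b\in N_B$, let $a_j\in\F_p[[\bar H_0]]$ be the image of $\partial b/\partial y_j$. The map $b\mapsto(a_j)$ is the Magnus embedding of $H_1(N_B)$. In $H_1(N)$ we have
\[
[\varphi(b)]=[\pi(b)]+\sum_ja_j\omega_jg .
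\]
The group $H_0\cap N$ is the normal closure of the $u_j$ in $H_0$, so $[\pi(b)]\in\bigoplus_j\F_p[[\bar H_0]]\tau^j$. If $[\varphi(b)]=0$, then \eqref{disjoint} gives $\sum_ja_j\omega_j=0$, and all $a_j$ vanish. Therefore $H_1(N_B)\to H_1(N)$ is injective.

Since $N$ is free, a left inverse of this map lifts to a homomorphism $N\to N_B$. Its composite with $\varphi$ is an endomorphism of the free pro-$p$ group $N_B$ that induces the identity on $H_1(N_B)$, and so is an automorphism. Thus $\varphi$ is injective on $N_B$, which contains $\ker\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $k'$ be as in Proposition \ref{generic}, and let $R$ be the number that Proposition \ref{embed} assigns to $k'$. The first proposition gives an open subgroup $B$ whose $k'$ elevations have a common degree $q$ and are $R$-generic. The second gives $\varphi$. Every $gc_i^qg^{-1}$ is conjugate in $B$ to one of the chosen representatives.
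\end{proof}

\begin{proof}[Proof of Theorem B]
The necessity in the first assertion is part of Theorem A. For sufficiency, let $G$ have an admissible splitting with free principal vertex groups. Choose a generator $c_x$ of each $C_x$. For an edge $e$ with non-trivial group joining $v$ to $x$, let $c_e\in G_v$ correspond to $c_x$. Let $A$ be the free pro-$p$ product of the principal vertex groups and a free group of rank $2$. The $c_e$ generate a malnormal family in $A$. Apply Theorem D, and let $c$ represent the common conjugacy class of the images. (If there are no $c_e$, take any embedding of $B=A$ in a free group, and any $c\neq1$.)

Choose an open normal subgroup $U$ of $G$ such that $U\cap G_v\leq B$ for every principal $v$, and such that each $U\cap C_x$ equals $\langle c_x^{m_x}\rangle$ for a power $m_x\geq q$ of $p$. The vertex groups of the induced splitting of $U$ are identified, by conjugation in $G$, with the groups $U\cap G_v$ and $U\cap G_x$. Under these identifications, an edge with non-trivial group identifies some $c_x^{m_x}$ with some $gc_e^{m_x}g^{-1}$, where $g\in G_v$.

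Map each principal vertex group by $\varphi$. Map each abelian vertex group by projecting it onto its edge group and sending $c_x^{m_x}$ to $c^{m_x/q}$; if it has no non-trivial edge group, map it trivially. These maps agree up to conjugacy on every edge group. After conjugating them along a maximal subtree, they extend to a homomorphism on $U$. Condition (2) of Theorem A holds with $n=1$, the procyclic subgroup being the centralizer of $c$. This proves the first assertion.

In the second assertion, (2) implies (1) trivially, and (1) implies (3) by (F3). Maximal procyclic subgroups of free pro-$p$ groups are malnormal, so (3) implies (2) by Lemma \ref{normalform} and the first assertion.

Finally, an action as in the last assertion gives a splitting with free vertex groups, by (F2). The normalizer of a non-trivial subgroup $D$ of an edge group preserves the fixed tree of $D$. This tree has finite diameter, so the normalizer fixes its centre and is free pro-$p$. By (F3) it is procyclic, and (3) holds.
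\end{proof}

\section{Failure of the converse in higher weight}

We now turn to Theorem C. The idea is to make a vertex group elliptic at every level of any hypothetical tower of extensions of centralizers.

Let $S$ be the standard tree of a splitting of a group $G$. The exact sequence
\[
0\to\bigoplus_e\F_p[[G/G_e]]\to\F_p[[V(S)]]\to\F_p\to0
\]
defines classes $\eta_e\in H^1(G,\F_p[[G/G_e]])$. A subgroup $H$ is elliptic if and only if all $\eta_e$ vanish on $H$. Indeed, they vanish exactly when $\F_p[[V(S)]]$ has an $H$-invariant element of augmentation $1$. If $H$ fixes no vertex, then $V(S)$ has a finite $H$-quotient without fixed points, where all invariant elements have augmentation $0$.

The class $\eta_e$ is also the class of the tree $S_e$ of the one-edge splitting obtained by collapsing all edges other than $e$. So $H$ is elliptic in $S$ if and only if it is elliptic in every $S_e$.

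\begin{definition}
A \emph{frame} in a free pro-$p$ group $F$ of rank $3$ is a set of elements whose classes represent each point of the projective plane of $H_1(F)$ exactly once.
\end{definition}

\begin{lem}\label{frame}
Let $F_0$ be an open normal subgroup of $F$ acting acylindrically on a pro-$p$ tree with procyclic edge stabilizers. Suppose that, for all members $c$ of a frame with at most one exception, the groups $F_0\cap g\langle c\rangle g^{-1}$, $g\in F$, are elliptic. Then $F_0$ is elliptic.
\end{lem}

\begin{proof}
Take the splitting of $F_0$ given by (F2). We must show that each $\eta_e$ vanishes. Let $\langle a\rangle$ be the edge group, and put $P=\F_p[[F/\langle a\rangle]]$. By Shapiro's lemma and the double coset formula, $\eta_e$ corresponds to a crossed homomorphism $\delta\colon F\to P$ such that $\delta(c)=(c-1)m_c$, with $m_c\in P$, for each non-exceptional $c$.

Let $\fm$ be the augmentation ideal of $\F_p[[F]]$, and put $V=H_1(F)$ and $P_n=\fm^nP/\fm^{n+1}P$. The graded ring of $\F_p[[F]]$ is the tensor algebra $\mathsf T$ of $V$, which is a domain. Hence $\bigoplus_nP_n=\mathsf T/\mathsf Tf$, where $f$ is the leading form of $a-1$, and $f=0$ if $a=1$. The kernel of the multiplication $V\otimes\bigoplus_nP_n\to\bigoplus_nP_n$ is spanned by the image of $f$. So there is a point of the projective plane such that multiplication is injective on $W\otimes\bigoplus_nP_n$ for every two-dimensional $W\leq V$ not containing that point.

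Call a projective line \emph{good} if it avoids this point and the exceptional one. There are at least $p^2-p\geq2$ good lines. Let $\mathcal C$ be the set of members of the frame lying on good lines. Then $\mathcal C$ generates $F$.

Suppose that $m_c\in\fm^nP$ for all $c\in\mathcal C$. Then $\delta$ takes values in $\fm^{n+1}P$. It induces a linear map $V\to P_{n+1}$ that sends $\bar c$ to $\bar c\,\bar m_c$. If $\bar c_3=\alpha\bar c_1+\beta\bar c_2$ for three distinct points of a good line, we get
\[
\alpha\bar c_1(\bar m_{c_1}-\bar m_{c_3})+\beta\bar c_2(\bar m_{c_2}-\bar m_{c_3})=0 .
\]
Hence $\bar m_c\in P_n$ is constant on each good line. Any two lines meet, so it is constant on $\mathcal C$.

Subtracting the coboundary of an element of $\fm^nP$, we may thus arrange that $m_c\in\fm^{n+1}P$ for all $c\in\mathcal C$. Starting from $n=0$, these corrections converge, and $\delta$ is a coboundary.
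\end{proof}

We now construct the vertex group. Let $F$ be free on $x,y,z$, with a frame $c_1,\dots,c_k$. The double of the free group $\langle c,e\rangle$ along the malnormal family $\langle c\rangle,\langle e\rangle,\langle ce\rangle$ is
\[
\Sigma=\langle c,e,s,t\mid c\,ses^{-1}=t\,ce\,t^{-1}\rangle .
\]
It is the pro-$p$ completion of the surface group of genus $2$. For each $i$, amalgamate two copies $\Sigma_i,\Sigma_i'$ of $\Sigma$ to $F$ along $c=c_i$. Call the resulting group $A$.

Killing all the letters $s,t$ gives a map $\rho$ from $A$ onto the free group $\hat F$ on $x,y,z$ and the $2k$ letters $e$. Cutting each copy of $\Sigma$ into its two halves gives an admissible splitting of $A$, with free principal vertex groups and procyclic abelian ones. The map $\rho$ is injective on these vertex groups. It sends the edge groups onto the members of the malnormal family in $\hat F$ generated by the elements $c_i$, $e$ and $c_ie$. Therefore:
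\begin{itemize}
\item $A\in\LL$, by Proposition \ref{twist};
\item some open subgroup of $A$ has weight at most $1$, by Theorem B;
\item all abelian subgroups of $A$ are procyclic, by Lemma \ref{star}.
\end{itemize}
No open subgroup of $A$ is free, since it contains an open subgroup of $\Sigma_1$.

\begin{lem}\label{universal}
If an open normal subgroup $A_0$ of $A$ acts acylindrically on a pro-$p$ tree with procyclic edge stabilizers, then $A_0\cap F$ is elliptic.
\end{lem}

\begin{proof}
By (F2) and the criterion above, we may assume that the tree comes from a one-edge splitting of $A_0$ over a procyclic group $D$. This action is again acylindrical. Indeed, if $D\neq1$, then $D$ has finite index in a malnormal procyclic subgroup, and this index bounds the number of edges fixed by a non-trivial element.

The abelianization of $\hat F$ shows that $D$ meets a conjugate of $\langle c_i\rangle$ non-trivially for at most one $i$. Fix any other $i$. Suppose that $D$ met conjugates of both $\Sigma_i$ and $\Sigma_i'$ non-trivially. In the tree of the amalgam defining $A$, an open subgroup of $D$ would then fix vertices of both types. It would therefore fix an edge whose stabilizer is conjugate to $\langle c_i\rangle$, a contradiction.

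So we may assume that all $A$-conjugates of $\Sigma_i$ meet $D$ trivially. For $g\in A$, the group $A_0\cap g\Sigma_ig^{-1}$ then acts with trivial edge stabilizers. It is an infinite Demushkin group, so it is neither procyclic nor a non-trivial free product. By (F2) it is elliptic, and hence so is $A_0\cap g\langle c_i\rangle g^{-1}$. Now apply Lemma \ref{frame}.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\mathcal R$ be the set of subgroups $\langle x,y,h\rangle$ of $A$, where $h$ is $z$ or one of the elements $e$, $se$, $te$ of a copy of $\Sigma$. These subgroups generate $A$, and applying $\rho$ shows that each is free of rank $3$.

Let $\chi\colon A\to\hat F\to\Z_p$ be the exponent sum of $x$. In each member of $\mathcal R$ choose a frame on which $\chi$ is nowhere zero; this can be arranged by multiplying members by $x^p$. Let $\langle a_1\rangle,\dots,\langle a_m\rangle$ represent the conjugacy classes of the centralizers in $A$ of the members of these frames. Then $\chi(a_j)\neq0$. Put
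\[
w_j=x^{\chi(a_j)}yz^{n_j}\in F .
\]
Choose the $n_j$ so that, in the abelianization of $\hat F$, no $w_j$ is proportional to another $w_i$ or to any $\rho(a_i)$. The $w_j$ are not $p$-th powers in $A$. By (F3), the groups $\langle a_j\rangle$ and $\langle w_j\rangle$ together form a malnormal family. Define
\[
G=\langle A,\ v_1,\dots,v_m\mid v_ja_jv_j^{-1}=w_j\rangle .
\]

This multiple HNN-extension is proper. To see this, let $V_0$ be an open normal subgroup of $A$, and put $V=V_0\cap\chi^{-1}(p^n\Z_p)$ with $n$ large. In $A/V$, the cyclic groups generated by $a_j$ and $w_j$ are mapped injectively to $\Z/p^n$ by $\chi$, and $\chi(a_j)=\chi(w_j)$. So the corresponding abstract HNN-extension of $A/V$ maps to $\Z/p^n$, with kernel a free product of finite $p$-groups and a free group. It is therefore residually $p$, and $A/V$ embeds in a quotient of $G$.

Subdividing the $m$ loops gives an admissible splitting of $G$ with principal vertex group $A$. By Lemma \ref{star}, all abelian subgroups of $G$ are procyclic. Every sufficiently small open normal subgroup of $G$ has an admissible splitting with principal vertex groups of weight $1$. It remains to show that no open normal subgroup $U$ of $G$ lies in $\LL$.

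Suppose that $U\leq G_n$, where $G_0\leq\dots\leq G_n$ is a sequence of extensions of centralizers with $G_0$ free. Let $r_j\colon G_n\to G_j$ be the composites of the retractions. We show by descending induction that $r_j$ is injective on $U\cap gAg^{-1}$ for all $g\in G$. For $j=0$ this is absurd, because $U\cap A$ is not free.

The statement is clear for $j=n$. Assume it for some $j\geq1$, and let $U$ act through $r_j$ on the standard tree of $G_j=G_{j-1}\amalg_C(C\times B)$. Each $U\cap gAg^{-1}$ acts acylindrically with procyclic edge stabilizers. By Lemma \ref{universal}, $U\cap gFg^{-1}$ is elliptic for every $g\in G$. All members of the chosen frames are conjugate in $G$ into $F$. So by Lemma \ref{frame}, $U\cap gRg^{-1}$ is elliptic for all $R\in\mathcal R$ and $g\in G$.

Fix $g$. For $a\in A$, let $\phi(a)$ be the vertex fixed by $U\cap ga\langle x,y\rangle(ga)^{-1}$. It is unique, because this group is not procyclic. It is also the unique vertex fixed by $U\cap gaR(ga)^{-1}$, for each $R\in\mathcal R$. Hence $\phi(ab)=\phi(a)$ for $b\in R$. The map $\phi$ is continuous, since $\phi(ba)=gbg^{-1}\cdot\phi(a)$ for $b\in U\cap A$. As the members of $\mathcal R$ generate $A$, the map $\phi$ is constant.

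Thus $U\cap gAg^{-1}$ fixes a vertex. Its image under $r_j$ is non-abelian, so it lies in a conjugate of $G_{j-1}$. The retraction $G_j\to G_{j-1}$ is injective on this conjugate, which completes the induction.
\end{proof}

\section{Demushkin groups}

A Demushkin group is a finitely generated one-relator pro-$p$ group $G$ whose cup product on $H^1(G,\F_p)$ is non-degenerate. Its abelianization is $\Z_p^{d-1}\times\Z_p/q\Z_p$, where $d=d(G)$ and $q$ is $0$ or a power of $p$. If $q\neq2$, then $d$ is even and $G$ is determined by $d$ and $q$ \cite{La}. Such a group is non-solvable exactly when $d\geq4$. The pro-$p$ completions of orientable surface groups are those with $q=0$.

The examples in \cite{KZ,SoZ} come from doubles along one element. Proposition \ref{twist} allows us to double along several.

\begin{proof}[Proof of Corollary E]
Let $q\neq2$ and $d=2l+4$, with $l\geq0$. Let $K$ be free on $x,y,c_1,\dots,c_l$, and put $c_0=x^q[x,y]c_1\cdots c_l$.

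The element $x^q[x,y]$ does not lie in the third term of the Zassenhaus filtration of $\langle x,y\rangle$. It follows that it is not a $p$-th power. For odd $p$ this is immediate. For $p=2$ we have $4\mid q$, so a square root would lie in the Frattini subgroup. Killing $c_1,\dots,c_l$ now shows that $\langle c_0\rangle$ is a maximal procyclic subgroup of $K$ and is not conjugate to any other $\langle c_i\rangle$. So $\langle c_0\rangle,\dots,\langle c_l\rangle$ is a malnormal family.

Let $G$ be the double of $K$ along this family. Subdividing its $l+1$ edges gives an admissible splitting, and the folding map $G\to K$ satisfies the hypotheses of Proposition \ref{twist}. Hence $G\in\LL$.

The group $G$ has the $d$ generators $x,y,x',y',c_i,t_i$, where $1\leq i\leq l$, and the single relation
\[
x^q[x,y]\,c_1\cdots c_l=x'^{\,q}[x',y']\,t_1c_1t_1^{-1}\cdots t_lc_lt_l^{-1}.
\]
The quadratic part of the relator is $[x,y]-[x',y']-\sum_i[t_i,c_i]$. It is non-degenerate, so $G$ is a Demushkin group \cite[Proposition 3.9.13]{NSW}. Its abelianization is $\Z_p^{d-1}\times\Z_p/q\Z_p$. Thus $G$ is the Demushkin group with invariants $d$ and $q$.
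\end{proof}

\end{document}
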